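\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\polylog}{\,\mathrm{polylog}\,}

\title{Simulating Random Walks on Undirected Graph Streams\\ in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sampling a $t$-step random walk after one pass over the edges of a simple undirected graph with $n$ vertices. Jin (ITCS 2019) proved that this needs $\Omega(n\sqrt t)$ bits of memory, gave an algorithm with $O(n\sqrt t\log n)$ bits, and asked whether the gap can be closed. We give an algorithm with $O(n\sqrt t+n\log n\log^3 (2t))$ bits for constant error. The space complexity is therefore $\Theta(n\sqrt t)$ bits whenever $\log^{2+o(1)}n\le t\le n^2$. For shorter walks our bound is optimal up to a factor $O((\log\log n)^3)$. We obtain the same leading term $n\sqrt t$ for graphs with multiple edges, and for simple graphs in the turnstile model, where the previous bound was $O(n\sqrt t\log^2 n)$. Finally, we show how to sample the walk with no error in $O(n\sqrt t+n\log n)$ words of expected space.
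\end{abstract}

\section{Introduction}

Many algorithms for ranking, clustering and sampling in large graphs are built on random walks. When the graph is too large to store and arrives as a stream of edges, a basic question is how much of it must be remembered in order to produce one walk.

Das Sarma, Gollapudi and Panigrahy~\cite{DGP} gave a multi-pass algorithm for this task, and Jin~\cite{Jin} studied it with a single pass. For simple directed graphs and $t\le n/2$, Jin showed that a $t$-step walk takes $\Theta(nt\log(n/t))$ bits. For undirected graphs, the main theorem of~\cite{Jin} is an algorithm with $O(n\sqrt t)$ \emph{words} and error $2^{-\Omega(\sqrt t)}$, while the lower bound is $\Omega(n\sqrt t)$ \emph{bits}. Jin asked whether this logarithmic gap can be closed, and what happens if no error is allowed. Later papers treat two passes on directed graphs~\cite{CKP}, streams in random order~\cite{KKP}, and directed graphs of large out-degree~\cite{EKSZ}. To our knowledge, Jin's bounds are still the best known for undirected graphs, one pass and arbitrary order.

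In this paper we close the gap, except for very short walks, by showing that the lower bound is the truth. We also give a partial answer to the question on perfect simulation. The precise statements are in Section~\ref{sec:results}.

\subsection{One-pass streaming model}

The input is an undirected graph $G$ on a known set $V$ of $n$ vertices, without self-loops. In the \emph{insertion-only} model its edges arrive one at a time, in an arbitrary order that is fixed in advance. In the \emph{turnstile} model edges may also be deleted. A graph is \emph{simple} if no pair of vertices is ever joined by more than one edge.

The memory of an algorithm is the number of bits that it keeps between updates. We do not restrict the computation used to process an update or a query. This is the measure to which the lower bound of~\cite{Jin} applies. Memory bounds hold in the worst case unless we say otherwise. Logarithms are to base $2$, and a \emph{word} has $\Theta(\log n)$ bits.

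\subsection{Random walks}

Write $f(u,v)$ for the number of edges between $u$ and $v$, and $d(u)=\sum_v f(u,v)$. A random walk moves from $u$ to $v$ with probability $f(u,v)/d(u)$. Let $\RW_{s,t}$ be the law of its vertices $(v_0,\dots,v_t)$ when $v_0=s$.

The algorithm knows $t$ before the stream, and receives a non-isolated vertex $s$ after it. It \emph{simulates the walk within error $\eps$} if the $\ell_1$ distance between its output distribution and $\RW_{s,t}$ is at most $\eps$. The simulation is \emph{perfect} if $\eps=0$. To get error $\eps$, it suffices to couple the output with a true walk so that they differ with probability at most $\eps/2$. An algorithm that fails may output anything.

\subsection{Our results}\label{sec:results}

Our main theorem concerns simple graphs.

\begin{theorem}\label{thm:main}
For all $t\ge1$ and $0<\eps\le 1/3$, there is an insertion-only algorithm for simple undirected graphs that simulates a $t$-step walk within error $\eps$ and uses
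\[
O\Big(n\sqrt t+n\log n\,\big(\log^3 t+\log(1/\eps)\big)\Big)
\]
bits of memory.
\end{theorem}

Together with the lower bounds in Section~\ref{sec:lower}, this gives the following.

\begin{corollary}\label{cor:tight}
Let $0<\eps\le1/3$ be a constant. For $\log^2n\,(\log\log n)^6\le t\le n^2$, the space complexity of the problem on simple undirected graphs in the insertion-only model is $\Theta(n\sqrt t)$ bits. For smaller $t$ it lies between $\Omega(n\sqrt t+n\log n)$ and $O((\log\log n)^3)$ times this quantity.
\end{corollary}

In the first range, the upper bound $O(n\sqrt t)$ continues to hold for errors as small as $2^{-\sqrt t/\log n}$. The leading term also survives multiple edges or deletions.

\begin{theorem}\label{thm:multi}
Suppose that multiple edges are allowed and that a bound $m\ge n$ on the number of edges is known. For $0<\eps\le 1/3$, there is an insertion-only algorithm with error $\eps$ that uses $O(n\sqrt t+n\log n\log(t/\eps)+n\log^4m)$ bits.
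\end{theorem}

\begin{theorem}\label{thm:turnstile}
For every constant $c>0$, there is a turnstile algorithm for simple undirected graphs that has error $n^{-c}$ and uses $O(n\sqrt t+n\polylog n)$ bits.
\end{theorem}

For comparison, the turnstile algorithm of~\cite{Jin} uses $O(n(\sqrt t+\log n)\log^2n)$ bits at this error. Theorem~\ref{thm:turnstile} is optimal for $\polylog n\le t\le n^2$.

The best earlier bound for perfect simulation that we know is the one for directed graphs, which is linear in $t$. We improve it in expected space.

\begin{theorem}\label{thm:perfect}
There is an insertion-only algorithm for simple undirected graphs that never fails and simulates a $t$-step walk perfectly. It uses $O(n\sqrt t+n\log n)$ words with probability $1-n^{-2}$, and $O(n^2)$ bits otherwise. In particular, its expected memory is $O(n\sqrt t+n\log n)$ words.
\end{theorem}

As in~\cite{Jin}, our algorithms for Theorems~\ref{thm:main}--\ref{thm:turnstile} sample neighbors of each vertex and spend one sample per visit. Letting return probabilities decide how much to store at a vertex appears in the two-pass algorithm of Chen et al.~\cite{CKP}. Our sampling rates are a vertex version of the effective resistances used for sparsification by Spielman and Srivastava~\cite{SS}. The main new step is to use a spectral sparsifier as a dictionary, against which the samples have a short description.

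\section{Sampling with the Green's function}\label{sec:green}

Fix $t$ and $\eps$, and put
\[
\Lambda=\lceil\ln(8t/\eps)\rceil,\qquad \lambda=\min\{1,\Lambda/t\},\qquad T=\Lambda/\lambda=\max\{t,\Lambda\}.
\]
Consider a graph with nonnegative edge weights $f$, restricted to its non-isolated vertices. Let $L$ be its Laplacian and $D$ its diagonal matrix of degrees. Define
\[
M=L+\lambda D,\qquad g=M^{-1},\qquad R(u)=g(u,u).
\]
The matrix $g$ is the Green's function of a walk that is stopped after about $1/\lambda$ steps. For a second graph $\tilde G$, we write $\tilde L,\tilde d,\tilde M,\tilde g,\tilde R$ for the corresponding objects. We use $\preceq$ for the positive semidefinite order. The following facts are standard.

\begin{lemma}\label{lem:green}
For all non-isolated vertices $u,v$:
\begin{enumerate}
\item[(i)] $0\le g(u,v)\le\min\{R(u),R(v)\}$, and $d(u)R(u)\ge1/2$;
\item[(ii)] $\sum_w g(u,w)d(w)=1/\lambda$;
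\item[(iii)] $\sum_w f(u,w)\big(R(u)-g(u,w)\big)\le1$;
\item[(iv)] $1/R(u)=\min\{x^{\top}Mx: x_u=1\}$, so adding edges cannot increase $R(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is the transition matrix of the walk, then $M=D((1+\lambda)I-W)$. Hence
\begin{equation}\label{eq:series}
g(u,v)=\frac{1}{(1+\lambda)d(v)}\sum_{k\ge0}(1+\lambda)^{-k}W^k(u,v).
\end{equation}
Splitting a walk at its first visit to $v$ gives $g(u,v)\le g(v,v)$. Symmetry of $g$ and the term $k=0$ give the rest of (i). Item (ii) follows from $M\mathbf 1=\lambda D\mathbf 1$. The $(u,u)$ entry of $Mg=I$ says that the sum in (iii) equals $1-\lambda d(u)R(u)$. The formula in (iv) holds for every positive definite matrix, and $x^\top Mx$ grows when an edge is added.
\end{proof}

Given rates $\theta_u>0$, a \emph{$\theta$-sample} of $G$ is a random multiset $N$ of ordered pairs, called \emph{tokens}. It contains $\Poi(\theta_uf(u,v))$ copies of $(u,v)$, independently for all ordered pairs, where $\Poi(\mu)$ is the Poisson distribution with mean $\mu$.

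The procedure \textsc{Walk} starts at $s$ and repeats the following $t$ times. At the current vertex $u$, it removes a uniformly random remaining token of the form $(u,v)$ and moves to $v$. It fails if there is no such token.

\begin{lemma}\label{lem:walk}
Suppose that $\theta_u\ge4\Lambda R(u)$ for every non-isolated $u$. Then \textsc{Walk}, run on a $\theta$-sample, can be coupled with a true walk so that they differ with probability at most $\eps/8$.
\end{lemma}

\begin{proof}
Give each $u$ an independent Poisson process of rate $d(u)$ on $(0,\infty)$. Mark each of its points independently, using the mark $v$ with probability $f(u,v)/d(u)$. The points in the intervals $(0,\theta_u]$ form a $\theta$-sample. Given this sample, the tokens of each vertex are in uniformly random order, so we may assume that \textsc{Walk} takes them in that order.

The walk $v_0,v_1,\dots$ that follows the $j$-th mark of $u$ on its $j$-th visit to $u$ is a true random walk. Let $\ell_u$ be the position of the last point of $u$ used in its first $t$ steps, or $0$ if there is none. \textsc{Walk} outputs these steps unless $\ell_u>\theta_u$ for some $u$. Given the walk, $\ell_u$ is a sum of independent exponential variables of mean $1/d(u)$, one for each $i<t$ with $v_i=u$.

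Suppose first that $v_0=u$. Let $\kappa$ be independent of the walk, with $\P[\kappa\ge k]=(1+\lambda)^{-k}$. The number of $i\le\kappa$ with $v_i=u$ is geometric, and by~\eqref{eq:series} its mean is $(1+\lambda)d(u)R(u)$. The sum of the corresponding exponential variables is therefore exponential, with mean $(1+\lambda)R(u)\le2R(u)$. This sum is at least $\ell_u$ when $\kappa\ge t$, and $\P[\kappa\ge t]\ge e^{-\Lambda}$. So
\[
\P[\ell_u>\theta_u\mid v_0=u]\le e^{\Lambda}\,e^{-\theta_u/(2R(u))}\le e^{-\Lambda}.
\]
For a general start, the Markov property gives $\P[\ell_u>\theta_u]\le e^{-\Lambda}\,\P[u\in\{v_0,\dots,v_{t-1}\}]$. The sum over $u$ is at most $te^{-\Lambda}\le\eps/8$.
\end{proof}

We will use one tail bound several times. If $X$ is Poisson, or a sum of independent indicator variables, then
\begin{equation}\label{eq:mgf}
\E\,2^X\le e^{\E X}\le 4^{\E X},\qquad\text{and hence}\qquad \P[X>2\E X+y]\le2^{-y}.
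\end{equation}

\section{Undirected graphs in the insertion-only model}

\subsection{A space lower bound}\label{sec:lower}

Jin~\cite[Theorem 2]{Jin} proved that error $1/3$ on simple undirected graphs requires $\Omega(n\sqrt t)$ bits when $t=O(n^2)$. For short walks, the following easy bound is stronger.

\begin{lemma}\label{lem:lower}
For every $t\ge1$, error $1/3$ on simple undirected graphs requires $\Omega(n\log n)$ bits.
\end{lemma}

\begin{proof}
Take $k=\lfloor n/2\rfloor$ left vertices and $k$ right vertices. Join each left vertex to one independent, uniformly random right vertex. A query at a left vertex reveals its neighbor with probability at least $5/6$. By Fano's inequality, the memory holds at least $\frac56\log k-1$ bits of information about each of the $k$ neighbors. The neighbors are independent, so these amounts add up.
\end{proof}

\subsection{An algorithm for simple graphs}

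\paragraph{Intuition.}
Jin's algorithm keeps about $\sqrt t$ samples at a vertex and pays $\log n$ bits to name each one. These two costs need not be paid together. If a walk of length $t$ tends to visit $u$ about $k$ times, then it lingers in a region of at most about $t/k$ vertices around $u$. Most samples of $u$ lie in that region. Describing $k$ elements of a known set of size $t/k$ takes $\log\binom{t/k+k}{k}=O(\sqrt t)$ bits, whatever the value of $k$.

The Green's function makes this precise. The number of visits to $u$ is governed by $d(u)R(u)$, and the region consists of the vertices $v$ for which $g(u,v)$ is comparable to $R(u)$. A sparsifier approximates both. Since $R(u)$ only decreases during the stream, we never need a sample that we have thrown away.

\paragraph{Description of the algorithm.}
We first need a sparsifier that is correct at every moment of the stream.

\begin{lemma}[Batson, Spielman and Srivastava~\cite{BSS}]\label{lem:bss}
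For $0<\delta<1$, every weighted graph on $n$ vertices with Laplacian $L$ has a reweighted subgraph with $O(n/\delta^2)$ edges whose Laplacian $L'$ satisfies $(1-\delta)L\preceq L'\preceq L$.
\end{lemma}

The next lemma applies the usual merge-and-reduce method to this result; see~\cite{McG}.

\begin{lemma}\label{lem:guide}
Consider a stream of at most $m'$ edges, possibly with repetitions, and let $h=\lceil\log(2+m'/n)\rceil$. With $O(nh^3\log(n+m'))$ bits, a deterministic algorithm can maintain a weighted graph $\tilde G$ such that $\tilde L\preceq L\preceq2\tilde L$ at all times, where $L$ is the Laplacian of the edges seen so far.
\end{lemma}

\begin{proof}
Let $\delta=1/(4h)$. Cut the stream into blocks of $n$ edges, and store the unfinished block as it is. A finished block is a summary of level $0$. Whenever two summaries have the same level $i$, add them, apply Lemma~\ref{lem:bss}, and round the weights down to multiples of $\delta$. The result replaces them as a summary of level $i+1$. No level exceeds $h$.

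Let $L_B$ be the Laplacian of the input edges that the new summary represents. Sparsifying loses at most $\delta L_B$. Rounding also loses at most $\delta L_B$, since each retained pair is joined by at least one of these input edges. By induction, the Laplacian of a level-$i$ summary lies between $(1-2\delta i)L_B$ and $L_B$. Let $\tilde G$ be the sum of all summaries and the unfinished block. It has $O(nh^3)$ edges, with weights that are multiples of $\delta$ and at most $m'$.
\end{proof}

Call an edge \emph{late} if both its endpoints already have degree at least $t$ when it arrives, and \emph{early} otherwise. There are at most $nt$ early edges. Let $G_1$ be the graph of early edges, with $f_1,d_1,L_1,M_1$ defined accordingly. Let $d_0(u)$ be the number of late edges at $u$.

We apply Lemma~\ref{lem:guide} to the early edges only. Diagonal entries of a Laplacian are degrees, so
\begin{equation}\label{eq:guide}
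\tilde d\le d_1\le2\tilde d,\qquad \tilde M\preceq M_1\preceq2\tilde M.
\end{equation}
The graphs $G$, $G_1$ and $\tilde G$ have the same non-isolated vertices.

The algorithm stores $\tilde G$, the counters $d$ and $d_0$, rates $\theta_u$ (initially $\infty$), and an encoding of a multiset $N$ of tokens (initially empty). Figure~\ref{fig:insert} shows how it processes an edge. To answer a query, it decodes $N$ and runs \textsc{Walk}.

\begin{figure}[ht]
\hrule\smallskip
\begin{algorithmic}
\Procedure{InsertEdge}{$u,v$}
\State Decode $N$ using $\tilde G$
\If{$d(u)\ge t$ and $d(v)\ge t$}
\State Increase $d_0(u)$ and $d_0(v)$ by one
\Else
\State Update $\tilde G$ with the edge $\{u,v\}$ \Comment{Lemma~\ref{lem:guide}}
\EndIf
\State Increase $d(u)$ and $d(v)$ by one
\For{each non-isolated vertex $w$}
\State $\theta'\gets$ the least power of two that is at least $4\Lambda\min\{\tilde R(w),\,2/d_0(w)\}$
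\If{$\theta'<\theta_w$}
\State Keep each token $(w,\cdot)$ independently with probability $\theta'/\theta_w$
\State $\theta_w\gets\theta'$
\EndIf
\EndFor
\State Add $\Poi(\theta_u)$ tokens $(u,v)$ and $\Poi(\theta_v)$ tokens $(v,u)$ to $N$
\State Encode $N$ using the new $\tilde G$, and fail if it does not fit \Comment{Lemma~\ref{lem:encode}}
\EndProcedure
\end{algorithmic}
\smallskip\hrule
\caption{Processing one edge. Powers of two may have negative exponents, and $2/0=\infty$.}\label{fig:insert}
\end{figure}

The rates are determined by the stream, and thinning a Poisson variable gives a Poisson variable. So, if we ignore the length limit on the encoding, $N$ is a $\theta$-sample of the current graph after every insertion.

\begin{lemma}\label{lem:rates}
After every insertion, each non-isolated vertex $u$ satisfies
\[
4\Lambda R(u)\le\theta_u\le8\Lambda\tilde R(u)\qquad\text{and}\qquad\theta_ud_0(u)\le16\Lambda .
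\]
\end{lemma}

\begin{proof}
The upper bounds are immediate from the update rule. Since $R(u)$ never increases, the lower bound follows if $R(u)\le\min\{\tilde R(u),2/d_0(u)\}$ at all times.

We have $R(u)\le\tilde R(u)$ by Lemma~\ref{lem:green}(iv) and~\eqref{eq:guide}. The late edges at $u$ lead to $d_0(u)$ distinct vertices $v$, each with $\lambda d(v)\ge\lambda t\ge1$. For any $x$ with $x_u=1$, summing over these vertices gives
\[
x^\top Mx\ge\sum_v\big((1-x_v)^2+x_v^2\big)\ge d_0(u)/2 .
\]
So $R(u)\le2/d_0(u)$, again by Lemma~\ref{lem:green}(iv).
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:encode}
Fix a moment of the stream and an integer $y\ge0$. With probability at least $1-2^{-y}$, a $\theta$-sample can be encoded in $O\big(n\sqrt T+(n\Lambda+y)\log n\big)$ bits. Encoding and decoding require only $\tilde G$ as side information.
\end{lemma}

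\begin{proof}
Call two distinct non-isolated vertices $u,v$ \emph{close} if
\[
\tilde g(u,v)\ge\tfrac12\max\{\tilde R(u),\tilde R(v)\}.
\]
Sort the vertices by increasing $\tilde d$, breaking ties by name. Let $S_u$ be the set of vertices that are close to $u$ and come after it. Put $a_u=\Lambda\tilde d(u)\tilde R(u)$, which is at least $1/2$ by Lemma~\ref{lem:green}(i). Lemma~\ref{lem:green}(ii) for $\tilde G$ gives $|S_u|\,\tilde d(u)\tilde R(u)/2\le1/\lambda$, that is,
\begin{equation}\label{eq:tradeoff}
|S_u|\,a_u\le2T .
\end{equation}

The encoding has one \emph{cell} for each $u$ and one common \emph{list}. The cell of $u$ holds up to $k_u=\lceil96a_u\rceil\le98a_u$ tokens of the form $(u,v)$ or $(v,u)$ with $v\in S_u$. We fill the cells as far as possible. Every other token is written in the list, using $O(\log n)$ bits.

\emph{The cells.} A cell is a multiset of at most $k_u$ items of $2|S_u|$ known types. For positive integers $a,b$, the inequality $\ln(1+z)\le\sqrt z$ gives
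\[
\ln\binom{a+b}{b}\le a\ln\Big(1+\frac ba\Big)+b\ln\Big(1+\frac ab\Big)\le2\sqrt{ab}.
\]
By~\eqref{eq:tradeoff}, a cell has at most $\binom{2|S_u|+k_u}{k_u}\le\exp(2\sqrt{392T})$ possible contents. So it takes $O(\sqrt T)$ bits.

\emph{The list.} Let $X_u$ count the tokens that come from early edges between $u$ and $S_u$. Let $X_0$ count the tokens that come from late edges, or from early edges whose endpoints are not close. These variables are independent and Poisson, and the length of the list is at most
\[
Y=X_0+\sum_u\max\{X_u-k_u,0\}.
\]

For $v\in S_u$ we have $\tilde R(v)\le2\tilde g(u,v)\le2\tilde R(u)$. Lemma~\ref{lem:rates} then gives $\theta_u+\theta_v\le24\Lambda\tilde R(u)$. Since $d_1(u)\le2\tilde d(u)$, we get $\E X_u\le48a_u\le k_u/2$. By~\eqref{eq:mgf},
\[
\E\,2^{\max\{X_u-k_u,0\}}\le1+2^{-k_u}4^{\E X_u}\le2 .
\]

To bound $\E X_0$, put $r(u,v)=\tilde R(u)+\tilde R(v)-2\tilde g(u,v)\ge0$. If $u,v$ are not close, then by Lemma~\ref{lem:green}(i),
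\[
r(u,v)\ge\max\{\tilde R(u),\tilde R(v)\}-\tilde g(u,v)>\tfrac12\max\{\tilde R(u),\tilde R(v)\},
\]
and so $\theta_u+\theta_v\le32\Lambda\,r(u,v)$. The trace identity for effective resistances and~\eqref{eq:guide} give
\[
\sum_{\{u,v\}}f_1(u,v)\,r(u,v)=\tr(L_1\tilde g)\le2\,\tr(\tilde M\tilde g)\le2n .
\]
Early edges thus contribute at most $64\Lambda n$ to $\E X_0$. Late edges contribute $\sum_u\theta_ud_0(u)\le16\Lambda n$.

Altogether $\E\,2^Y\le4^{80\Lambda n}2^n$. By Markov's inequality, $Y\le160\Lambda n+n+y$ with probability at least $1-2^{-y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y=\lceil\log(8n^2/\eps)\rceil=O(n\Lambda)$. There are fewer than $n^2$ insertions, so all encodings fit with probability at least $1-\eps/8$. By Lemmas~\ref{lem:walk} and~\ref{lem:rates}, the output then agrees with a true walk except on a further event of probability at most $\eps/8$.

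The encoding takes $O(n\sqrt t+n\Lambda\log n)$ bits. Lemma~\ref{lem:guide} with $m'=\min\{nt,n^2\}$ takes $O(n\log n\log^3(2t))$ bits. Each rate is a power of two between $1/d(u)$ and $16T$, by Lemmas~\ref{lem:green} and~\ref{lem:rates}. So the rates and counters take $O(n(\log n+\Lambda))$ bits.
\end{proof}

Corollary~\ref{cor:tight} follows. In its first range $\log n\log^3t=O(\sqrt t)$, and below that range $\log t=O(\log\log n)$.

\begin{remark}
The algorithm never needs to hold $N$ in expanded form. One expanded cell takes $O(n\log (2T))$ bits. The old cells can be thinned one at a time, and each new cell can be built by scanning the old encoding.
\end{remark}

\subsection{On graphs with multiple edges}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Simplicity was used only to bound the length of the stream and to handle late edges. Declare every edge early, so that $d_0=0$. Lemmas~\ref{lem:rates} and~\ref{lem:encode} hold with the same proofs. Lemma~\ref{lem:guide} with $m'=m$ takes $O(n\log^4m)$ bits. Taking $y=\lceil\log(8m/\eps)\rceil$ gives the stated bound.
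\end{proof}

\section{Turnstile model}

With deletions, $R(u)$ can increase, so we learn the right rates only at the end. We therefore keep a linear hash of each neighborhood at every sampling rate, in the spirit of Slepian--Wolf coding~\cite{SW}. The sparsifier tells the decoder which sets are plausible. In a simple graph the hash lengths can decrease geometrically with the rate, so their sum is dominated by the first one.

We use two known results.

\begin{lemma}[Kapralov et al.~\cite{KLMMS}]\label{lem:klmms}
For every constant $c$ and every $0<\delta<1$, there is a one-pass turnstile algorithm with $O(\delta^{-2}n\polylog n)$ bits that does the following for a simple graph. With probability at least $1-n^{-c}$, it returns a weighted subgraph $\tilde G$ with $\tilde L\preceq L\preceq(1+\delta)\tilde L$.
\end{lemma}

\begin{lemma}[Nisan and Zuckerman~\cite{NZ}]\label{lem:nz}
For every constant $c$, there is a generator that stretches $O(B)$ random bits to $B^c$ bits and fools every read-once branching program of width $2^B$ with error $2^{-B^{\Omega(1)}}$.
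\end{lemma}

\subsection{Plausible neighborhoods}

We may assume that $n$ is large and $t\le n^2$, since otherwise we can store the adjacency matrix. Let $\eps=n^{-c}$, so that $\Lambda=O(\log n)$. We keep the exact degrees and run Lemma~\ref{lem:klmms} with $\delta=1/(8\log n)$ and failure probability $\eps/16$. Fix a successful outcome $\tilde G$. Then $0\preceq\tilde g-g\preceq\delta g$, so
\begin{equation}\label{eq:approx}
R(u)\le\tilde R(u)\le(1+\delta)R(u),\qquad|\tilde g(u,v)-g(u,v)|\le\delta\sqrt{R(u)R(v)} .
\end{equation}

For each non-isolated $u$, define
\[
\rho_u=2\tilde R(u)\,d(u)^{-1/\log n},\qquad\theta_u=4\Lambda\rho_u .
\]
Since $1\le d(u)\le n$, we have $R(u)\le\rho_u\le3R(u)$. Let $i(u)$ be the largest integer $i\ge0$ with $2^{-i}\ge2\theta_u$, or $0$ if there is none, and put $p_u=2^{-i(u)}$. Then
\begin{equation}\label{eq:p}
\min\{1,2\theta_u\}\le p_u\le48\Lambda R(u),
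\end{equation}
and $i(u)\le\log n$ by Lemma~\ref{lem:green}(i). Sort the vertices by decreasing $\rho_u$, breaking ties by name. Along this order, $i(u)$ does not decrease. Finally, let
\[
S_u=\{v:\ d(v)\ge d(u)/2\text{ and }\tilde g(u,v)\ge\tilde R(u)/4\}.
\]

\begin{lemma}\label{lem:own}
We have $|S_u|\,p_u\,d(u)\le768T$. Moreover, at most $1/(3\delta R(u))$ neighbors of $u$ come after $u$ and lie outside $S_u$.
\end{lemma}

\begin{proof}
Every $v\in S_u$ has $\tilde d(v)\ge d(u)/4$. So Lemma~\ref{lem:green}(ii) for $\tilde G$ gives $|S_u|\,d(u)R(u)\le16/\lambda$. The first claim now follows from~\eqref{eq:p}.

Let $v\notin S_u$ come after $u$, so that $\rho_v\le\rho_u$. If $d(v)<d(u)/2$, then
\[
g(u,v)\le\tilde R(v)\le2^{-1/\log n}\tilde R(u)\le(1-4\delta)(1+\delta)R(u)\le(1-3\delta)R(u).
\]
Otherwise $\tilde g(u,v)<\tilde R(u)/4$. Also $R(v)\le\rho_v\le3R(u)$, so~\eqref{eq:approx} gives
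\[
g(u,v)\le\Big(\frac{1+\delta}4+\sqrt3\,\delta\Big)R(u)\le(1-3\delta)R(u).
\]
In both cases $R(u)-g(u,v)\ge3\delta R(u)$. All terms in Lemma~\ref{lem:green}(iii) are nonnegative, and the second claim follows.
\end{proof}

Give each unordered pair of vertices an independent \emph{level}, using $\lceil\log n\rceil$ random bits, so that $\P[\text{level}\ge i]=2^{-i}$ for $0\le i\le\log n$. Let $A_u$ be the set of neighbors $v$ that come after $u$ and for which $\{u,v\}$ has level at least $i(u)$.

Put $\mu_u=p_u\min\{|S_u|,d(u)\}$. Let $\mathcal F_u$ be the family of sets that consist of at most $2\mu_u$ elements of $S_u$ and at most $C\log^2n$ further vertices. Here $C$ is a large constant depending on $c$. The family $\mathcal F_u$ is determined by $\tilde G$ and the degrees.

\begin{lemma}\label{lem:family}
We have $\P[A_u\notin\mathcal F_u]\le\eps/(16n)$ and $\log|\mathcal F_u|=O(2^{-i(u)/4}\sqrt T+\log^3n)$.
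\end{lemma}

\begin{proof}
The expected size of $A_u\cap S_u$ is at most $\mu_u$. By Lemma~\ref{lem:own} and~\eqref{eq:p}, the expected size of $A_u\setminus S_u$ is $O(\Lambda/\delta)=O(\log^2n)$. Applying~\eqref{eq:mgf} to both, with $y=O(\log n)$, proves the first claim.

For the second, write $\nu=|S_u|$, $\mu=\mu_u$ and $x=\mu/\sqrt{768T}$. We have $\mu\le p_u\nu$ and $\mu\nu\le768T$. Therefore $x^2\le p_u\le1$ and $\nu/\mu\le1/x^2$. With $z=\mu/\nu\le1$, the number of subsets of $S_u$ of size at most $2\mu$ is at most $z^{-2\mu}(1+z)^{\nu}$. The natural logarithm of this number is at most
\[
\mu\big(1+2\ln(\nu/\mu)\big)\le\sqrt{768T}\;x\big(1+4\ln(1/x)\big)=O(\sqrt{Tx})=O(p_u^{1/4}\sqrt T).
\]
The further vertices take $O(\log^3n)$ bits.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:turnstile}]
By Lemma~\ref{lem:family}, we can fix integers $b_i=\Theta(2^{-i/4}\sqrt T+\log^3n)$ for $0\le i\le\log n$, before the stream, such that $b_{i(u)}\ge\log|\mathcal F_u|+\log(16n/\eps)$ for every $u$. Put
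\[
B=n\sum_ib_i=O(n\sqrt t+n\log^4n).
\]

\emph{The sketch.} For each $i$, store a uniformly random matrix $\Phi_i\in\mathbb F_2^{b_i\times n}$. Let $\chi_{u,i}$ be the indicator vector of the neighbors $v$ of $u$ for which $\{u,v\}$ has level at least $i$. We maintain $\Phi_i\chi_{u,i}$ for all $u$ and $i$, which is possible under deletions by linearity. This takes $2B$ bits, apart from the levels.

\emph{Recovering the sets $A_u$.} Process the vertices in order. Suppose that $v$ comes before $u$ and occurs in $\chi_{u,i(u)}$. Then $u\in A_v$, because $i(v)\le i(u)$. So we already know all such $v$, and can subtract them to obtain the image of $A_u$ under $\Phi_{i(u)}$. We return the unique member of $\mathcal F_u$ with this image, and fail if there is none or more than one.

The matrices are independent of $A_u$ and $\mathcal F_u$. So a second member has the same image as $A_u$ with probability at most $|\mathcal F_u|2^{-b_{i(u)}}\le\eps/(16n)$. Hence all the sets are recovered, except with probability $\eps/16+\eps/16$.

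\emph{Producing the walk.} Consider an edge $\{u,v\}$ with $u$ before $v$. In a $\theta$-sample it carries a token with probability $q=1-e^{-\theta_u-\theta_v}$. By~\eqref{eq:p}, $q\le p_u$. If $v\in A_u$, then with probability $q/p_u$ we draw its two token counts from $\Poi(\theta_u)\times\Poi(\theta_v)$, conditioned on not both being zero. In all other cases it gets no tokens. This produces exactly a $\theta$-sample, and $\theta_u\ge4\Lambda R(u)$. We run \textsc{Walk} and apply Lemma~\ref{lem:walk}.

\emph{Storing the levels.} We take the levels from the generator of Lemma~\ref{lem:nz}, following the reordering argument of Indyk~\cite{Indyk}. Fix $G$ and $\tilde G$. Consider a branching program that reads the levels pair by pair and records the partial sets $A_u$. It enters a single overflow state once some partial set leaves $\mathcal F_u$. Each $\mathcal F_u$ is closed under taking subsets, so the final state is either the tuple $(A_u)_u$, when all $A_u\in\mathcal F_u$, or overflow.

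The program has width $2^{O(B)}$ and length $O(n^2\log n)\le B^3$. Any set of final states may be declared accepting. Therefore a seed of $O(B)$ bits changes the law of the final state by at most $\eps/16$ in total variation. The bound on hash collisions holds for every fixed choice of levels, so it is unaffected.

The total failure probability is at most $4\cdot\eps/16+\eps/8<\eps/2$. The memory is $O(B+n\polylog n)$ bits.
\end{proof}

\section{Perfect simulation}

A perfect algorithm must output a walk from every memory state, however unlikely. We therefore build a sample that supports most walks \emph{whatever its outcome}. To do so we sample undirected edges, so that the time-reversal argument of~\cite{Jin} still applies after conditioning on the sample. In this section $\eta=n^{-2}$ and $K=\lceil C(\sqrt t+\log n)\rceil$, where $C$ is a large constant.

\subsection{Sampling edges by their clocks}

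Give each edge $e$ an independent Poisson process of rate $1$, and let $\tau_e$ be its first point. These processes drive a walk in continuous time. Let $\ell_u$ be the time spent at $u$ so far. The \emph{clock} of $e=\{u,v\}$ reads $x_e=\ell_u+\ell_v$, and the walk crosses $e$ whenever $x_e$ reaches a point of its process. The running clocks are exactly those of the edges at the current vertex. By memorylessness, the sequence of vertices visited is a true random walk.

We choose a subgraph $H$ by peeling. Start with $G$ and $z=\infty$, and repeat these two steps until no vertex remains.
\begin{enumerate}
\item While some vertex $u$ has fewer than $K$ remaining edges, set $\sigma_u=z$, move these edges to $H$, and delete $u$.
\item If an edge remains, delete the remaining edge $e$ with the largest $\tau_e$ and set $z=\tau_e$. If an endpoint of $e$ now has fewer than $K$ edges, call $e$ a \emph{pivot} and add it to $H$.
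\end{enumerate}
There are at most $n$ pivots, so $H$ has at most $Kn$ edges.

Let $G_z$ be the graph of edges with $\tau_e\le z$. Its \emph{core} is its largest subgraph of minimum degree at least $K$. Then $\sigma_u$ is the least $z$ for which $u$ lies in the core of $G_z$, or $\infty$ if there is none. Writing $\sigma_e=\max\{\sigma_u,\sigma_v\}$ for $e=\{u,v\}$, we have $H=\{e:\tau_e\le\sigma_e\}$. The pivots are the edges with $\tau_e=\sigma_e$. Let $\Sigma$ consist of $H$, its pivots and the values $\sigma_u$.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item[(i)] If $\sigma_u<\infty$, then $H$ contains $K$ edges $\{u,v\}$ with $\sigma_v\le\sigma_u$. At most one of them is a pivot.
\item[(ii)] Given $\Sigma$, the values $\tau_e$ of the non-pivot edges of $H$ are independent. Each is exponential with mean $1$, conditioned to be less than $\sigma_e$.
\item[(iii)] An insertion-only algorithm with $O(nK)$ words can produce $\Sigma$ with the correct law.
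\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the edges of $u$ in the core of $G_{\sigma_u}$. A pivot among them has $\tau_e=\sigma_u$, and the first points are almost surely distinct. For (ii), note that moving these values $\tau_e$ within the intervals $(0,\sigma_e)$ does not change any step of the peeling.

For (iii), suppose that an edge $e$ is inserted. The values $\sigma_u$ can only decrease, so an edge outside $H$ stays outside. We claim that $(G+e)_z$ and $(H+e)_z$ have the same core vertices for every $z$. Let $u$ be in the core of $(G+e)_z$. If its old value satisfies $\sigma_u\le z$, then by (i) it has $K$ edges of $H_z$ leading into that core. If $\sigma_u>z$, then all its edges in $G_z$ belong to $H$. In both cases $u$ keeps $K$ edges inside the core, which proves the claim. So the new $H$ can be computed from $H+e$.

The peeling depends only on the order of the values $\tau_e$. We store the number of edges seen and, for each edge of $H$, its rank among all of them. A new edge receives a uniformly random rank, and the stored ranks are shifted accordingly. At query time we draw the order statistics of the appropriate number of exponential variables and assign them by rank.
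\end{proof}

\subsection{Every sample supports most walks}

For each $u$ with $\sigma_u<\infty$, let $E_u$ be a set of $K-1$ non-pivot edges as in Lemma~\ref{lem:core}(i), chosen as a function of $\Sigma$. Every $e\in E_u$ has $\sigma_e=\sigma_u$. The walk is \emph{safe} as long as every such $u$ satisfies two conditions:
\begin{enumerate}
\item[(a)] $\ell_u<\sigma_u/4$;
\item[(b)] the edges of $E_u$ have been crossed fewer than $K/8$ times in total.
\end{enumerate}
While the walk is safe, $x_e<\sigma_e/2$ for every edge, so only non-pivot edges of $H$ are crossed. Let $\mathcal E$ be the event that the walk is still safe after $t$ jumps.

\begin{lemma}\label{lem:safe}
For every value of $\Sigma$ and every non-isolated starting vertex, $\P[\mathcal E\mid\Sigma]\ge1-\eta$.
\end{lemma}

\begin{proof}
All probabilities are conditional on $\Sigma$. Fix $u$ with $\sigma_u<\infty$. We show that the first violation occurs at $u$, within $t$ jumps, with probability $2^{-\Omega(K)}$. A union bound over $u$ then proves the lemma.

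By Lemma~\ref{lem:core}(ii), the edges of $E_u$ have $\tau_e<\sigma_u/4$ independently, each with probability at least $1/4$. By a Chernoff bound, at least $K/8$ of them do, except with probability $2^{-\Omega(K)}$. These edges are all crossed before $\ell_u$ reaches $\sigma_u/4$, so (b) is violated before (a).

It remains to treat (b). An \emph{excursion} runs from a jump out of $u$ to the next jump into $u$. Let $j=\lceil K/20\rceil$. Let $\mathsf{In}$ be the event that, within $t$ jumps and while remaining safe, the walk completes $j$ excursions whose last edge is in $E_u$. Define $\mathsf{Out}$ in the same way with the first edge. Suppose that (b) at $u$ is the first violation. Before that jump, $E_u$ was crossed at least $K/8-1$ times, and all but two of these crossings belong to completed excursions. As $K/8-3\ge2j$, one of $\mathsf{In}$ and $\mathsf{Out}$ holds.

\emph{Bounding $\P[\mathsf{In}]$.} Put $\varphi(y)=1/(1-e^{-y})$. This function is decreasing, is at least $1$, and satisfies $\varphi(y/2)\le2\varphi(y)$. A non-pivot edge of $H$ at the current vertex is crossed at rate $\varphi(\sigma_e-x_e)$ if it has not been crossed before, and at rate $1$ otherwise.

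Suppose that the walk is safe and at $v$, with $\{u,v\}\in E_u$. Then $\sigma_v\le\sigma_u$, so this edge has rate at most $\varphi(\sigma_u/2)\le2\varphi(\sigma_v)$. At least $K/2$ edges of $E_v$ have not been crossed, and each has rate at least $\varphi(\sigma_v)$. So, given any past, the next jump is a safe entry to $u$ through $E_u$ with probability at most $4/K$. For large $C$,
\[
\P[\mathsf{In}]\le\binom tj\Big(\frac4K\Big)^j\le\Big(\frac{80et}{K^2}\Big)^j\le2^{-j}.
\]

\emph{Bounding $\P[\mathsf{Out}]$.} Consider a safe trajectory that ends with a jump. Its density with respect to its holding times is a product over the non-pivot edges of $H$. The factor of $e$ is
\[
\frac{e^{-x_e}}{1-e^{-\sigma_e}}\ \text{ if $e$ was crossed},\qquad\frac{e^{-x_e}-e^{-\sigma_e}}{1-e^{-\sigma_e}}\ \text{ otherwise},
\]
where $x_e$ is the final reading of its clock. Cut a trajectory in $\mathsf{Out}$ at the end of its $j$-th qualifying excursion. Reverse each of its excursions in place, together with the holding times.

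This preserves the number of jumps, the final values $\ell_v$, and the number of crossings of each edge. So it preserves safety and density. It is a bijection onto the trajectories in $\mathsf{In}$ cut in the same way. Hence $\P[\mathsf{Out}]=\P[\mathsf{In}]$.
\end{proof}

The remaining bias is removed by a rare exact computation. This is a known device in perfect sampling; see, for example,~\cite{GLMP}.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $\mathcal A$ be the algorithm that produces $\Sigma$ by Lemma~\ref{lem:core}(iii), and then samples the first $t$ steps of the walk conditioned on $\Sigma$ and $\mathcal E$. This conditional law involves only edges of $H$, and is determined by $\Sigma$ and the starting vertex $s$. By Lemma~\ref{lem:safe}, $\mathcal A$ never fails, and its output law $Q$ satisfies
\[
Q(w)=\E\left[\frac{\P[\text{the walk is $w$, and }\mathcal E\mid\Sigma]}{\P[\mathcal E\mid\Sigma]}\right]\le\frac{\RW_{s,t}(w)}{1-\eta}
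\]
for every walk $w$. Thus $Q'=(\RW_{s,t}-(1-\eta)Q)/\eta$ is a probability distribution, determined by $G$ and $s$.

Before the stream, toss a coin. With probability $1-\eta$, run $\mathcal A$. With probability $\eta$, store the adjacency matrix and answer the query with a sample from $Q'$. The output has law exactly $\RW_{s,t}$.
\end{proof}

\section{Conclusion}

Our results leave the following questions open.

\begin{itemize}
\item Is the space complexity for simple graphs $\Theta(n\sqrt t+n\log n)$ bits for \emph{every} $t\le n^2$? We have not proved this for $t<\log^2n\,(\log\log n)^6$, where a factor of up to $(\log\log n)^3$ remains.

\item Theorem~\ref{thm:perfect} bounds the memory in expectation, and it is a logarithmic factor above the lower bound. Can perfect simulation be achieved with $O(n\sqrt t)$ bits in the worst case for long walks?

\item Does Theorem~\ref{thm:turnstile} extend to graphs with multiple edges? Our proof that the hash lengths decrease geometrically needs a simple graph.

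\item We have made no attempt to save time, and the turnstile decoder uses exhaustive search. Can the same space bounds be met with fast updates and queries?
\end{itemize}

\end{document}
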